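# Global Quantum Corrections for a Kaluza–Klein String Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum corrections to the 5-D string cosmology with dilaton, modulus and antisymmetric tensor field. Earlier work quantized this solution near its singularity, with the world radius held fixed. We let the radius evolve and keep the non-perturbative potential that the quantization allows. For one sign of this potential we prove that every homogeneous solution with positive matter energy is causally geodesically complete, in the string frame and in the Einstein frame, for all three spatial curvatures. Open and flat universes, for which the matter energy may also vanish, bounce, have bounded curvature and return to the classical regime.

## 1. Introduction

Dilaton gravity in two dimensions (2-D) can be quantized as a conformal field theory [1–4]. Behrndt [5] and Behrndt and Burwick [6] applied this to a cosmological solution of the 5-D string effective action

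$$S^{(5)}=\int d^5x\sqrt{-G}\,e^{-2\psi}\Big(R+4(\partial\psi)^2-\tfrac1{12}H^2\Big).\tag{1}$$

The metric has the form

$$ds^2=\rho^2(-dt^2+dw^2)+r^2d\Omega_k^2,\qquad \rho=e^{\sigma(t)},\quad r=e^{\chi(t)},\tag{2}$$

where $w$ is compact and $d\Omega_k^2$ has constant curvature $k=0,\pm1$. With $d\tau=\rho\,dt$, reduction on $w$ gives the 4-D string and Einstein metrics

$$d\tilde s^2=-d\tau^2+r^2d\Omega_k^2,\qquad ds_E^2=\rho e^{-2\psi}d\tilde s^2=-d\tau_E^2+a_E^2d\Omega_k^2.\tag{3}$$

Classically, the dilaton $\psi$ and the modulus $\rho$ diverge where the world radius $r$ is minimal. Refs. [5,6] froze $r$ at this value, found that the quantum corrections remove the divergence, and pointed out that a non-perturbative potential can arise. They left open the evolution away from the minimum and the effect of the potential.

We treat both questions together, for arbitrary initial data. The simplest non-perturbative term of Ref. [5] turns out to reflect the dilaton from strong coupling. It removes the singularity at minimal radius and also the one at maximal radius of the closed universe.

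Several related results are known. Within 2-D dilaton gravity, the anomaly gives regular cosmologies [7], which have been classified for the solvable models [8]. It also gives regular black hole interiors when the total central charge is negative [9]. These models have no independent world radius. When such a radius is present, the tree-level solutions are generically singular [10,11], and a local dilaton potential does not give a graceful exit [12].

Regular flat universes can be obtained from higher-curvature terms, even for all initial data if these terms are designed to limit the curvature [13]. The mechanism closest to ours is the bounce driven by a negative non-local dilaton potential, reviewed in [14]. The picture of exponential potentials as walls is familiar from cosmological billiards [15]. We know of no earlier completeness proof that covers all initial data and both frames in the presence of spatial curvature, flux and a modulus.

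Section 2 recalls the classical theory and Section 3 defines the corrected equations. Section 4 contains the proofs, and Section 5 summarizes the results and their limits.

## 2. Classical Theory

The solution of Behrndt and Förste [16], obtained from the black holes of [17], reads in conformal time

$$\begin{gathered}ds^2=\frac{k}{\tan^2\sqrt k\eta}\,dw^2+r^2(-d\eta^2+d\Omega_k^2),\qquad r^2=r_-^2+(r_+^2-kr_-^2)\frac{\sin^2\sqrt k\eta}{k},\\ e^{-2(\psi-\psi_0)}=1-\frac{r_-^2}{r^2},\qquad H=2Q\,\epsilon_{3,k},\qquad Q=r_+r_- .\end{gathered}\tag{4}$$

We assume $Q>0$ throughout. The Einstein radius obeys $a_E^2\propto\sin(2\sqrt k\eta)/\sqrt k$. It vanishes at $\eta=0$, where $\rho\to\infty$. For $k=+1$ it also vanishes at $\eta=\pi/2$, where $\rho\to0$.

Define the 2-D dilaton by $Z=e^{-2\phi}=r^3e^{-2\psi}$. The s-wave reduction of (1) is [6]

$$S^{(2)}=\int d^2z\sqrt{-g}\,Z\Big(R^{(2)}+4(\partial\phi)^2-3(\partial\chi)^2+V\Big),\qquad V=\frac{6k}{r^2}-\frac{2Q^2}{r^6}.\tag{5}$$

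For homogeneous fields, with a prime denoting $d/dt$, this gives

$$L_{\rm cl}=Z\big(-4\phi'^2+4\phi'\sigma'+3\chi'^2+e^{2\sigma}V\big).\tag{6}$$

The Einstein frame quantities are

$$a_E^2=\rho Z/r,\qquad d\tau_E=\rho\,(\rho Z/r^3)^{1/2}dt.\tag{7}$$

By *complete* we mean that all timelike and null geodesics are complete. In a metric $-d\tau^2+\sum_i a_i(\tau)^2ds_i^2$ with complete factors, the affine parameter is $\int d\tau\,(e+\sum_i p_i^2/a_i^2)^{-1/2}$, with constants $p_i$ and $e\in\{0,1\}$. Such a metric is therefore complete if

$$\int\min(1,a_1,a_2,\dots)\,d\tau=\infty\quad\text{in both time directions.}\tag{8}$$

## 3. Quantization and Dilaton/Moduli Potential

As in Ref. [5], we use the model of de Alwis [2]. Its anomaly coefficient is $\kappa=(24-N)/6>0$, where $N$ counts additional conformal matter. The anomaly and its counterterm add $\kappa\sigma'^2-2\kappa\phi'\sigma'$ to (6). Put $\Delta=\sqrt{Z^2+\kappa^2/4}$ and

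$$X=\frac{\Delta}{\kappa}-\frac12\operatorname{arcsinh}\frac{\kappa}{2Z},\qquad Y=\sigma-\phi-\frac Z\kappa,\qquad u=X-Y,\qquad v=X+Y.\tag{9}$$

The kinetic term of $\phi$ and $\sigma$ then equals $-\kappa u'v'$. The fields of Ref. [5] are $x=-\sqrt\kappa X$ and $y=\sqrt\kappa Y$. The variable $X$ covers the real line, and weak coupling is $X\to+\infty$.

The factor $Ze^{2\sigma}$ in front of $V$ is replaced by the marginal operator $e^{2v}=We^{2\sigma}$. From (9) one finds

$$W=\frac{Z^2e^{2(\Delta-Z)/\kappa}}{\Delta+\kappa/2}\asymp\frac{Z^2}{1+Z},\qquad \gamma\equiv\frac{d\ln Z}{dX}=\frac{\kappa}{\Delta}\in(0,2).\tag{10}$$

Here $\asymp$ means that the ratio lies between two positive constants. For $X\to\infty$ we have $Z/X\to\kappa$ and $\gamma X\to1$. In this limit the first and second $X$-derivatives of $\ln Z$ and $\ln W$ are $O(X^{-1})$ and $O(X^{-2})$ respectively.

We keep $\chi$ at tree level, but it now obeys its own field equation and acts back on the other fields. Including one exponential tachyon $M$, the Lagrangian is

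$$L/\kappa=-u'v'+K+\Gamma-F+M,\tag{11}$$

$$K=\frac{3Z}{\kappa}\chi'^2,\qquad \Gamma=\frac{6k}{\kappa}\frac{e^{2v}}{r^2},\qquad F=\frac{2Q^2}{\kappa}\frac{e^{2v}}{r^6},\qquad M=\mu\,e^{-\alpha u-\beta v}.$$

With $P=\Gamma-F=e^{2v}V/\kappa$, the field equations are

$$v''=\alpha M-\tfrac\gamma2K,\qquad u''=\beta M-\tfrac\gamma2K-2P,\qquad \tfrac3\kappa(Z\chi')'=3F-\Gamma.\tag{12}$$

They preserve the constraint

$$u'v'=K+\varepsilon-P-M.\tag{13}$$

The constant $\varepsilon$ is the energy of the remaining conformal modes on the $w$ circle, which we call the matter energy. It depends on the state. The classical constraint has $\varepsilon=0$.

At weak coupling $M$ carries the non-perturbative factor $\exp(-2\alpha e^{-2\phi}/\kappa)$. Two families of exponents are of interest.

- The marginal operators of Ref. [5], Eq. (25), have $\alpha\beta/\kappa+(\alpha-\beta)/2=1$. They include $e^{2x}$, for which $\alpha=\beta=\sqrt\kappa$. This term already appears in [2], where it is credited to Strominger. In Ref. [5] it is called $T_2^{(0)}$ and $\kappa=4$, so that $\alpha=\beta=2$.
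- For $\alpha=\beta+2$ we have $M=\mu e^{2\sigma}We^{-2\alpha X}$. This is an ordinary local and covariant potential for the 2-D dilaton.

Our standing assumptions are

$$\mu>0,\qquad \alpha>1,\qquad\beta>1,\qquad\varepsilon\ge0.\tag{14}$$

The last one excludes states dominated by negative Casimir energy.

The theory has the correct classical limit. If $Z$ is scaled by a constant $Z_0\to\infty$, then $L/Z_0$ tends to (6), locally uniformly with all derivatives. The constraint can be met by an $O(1/Z_0)$ change of one initial velocity. By continuous dependence on parameters, every solution (4) is thus a limit of solutions of (12), (13) on each compact time interval free of singularities.

The new term is needed. For $\mu\le0$, $k\le0$ and $\varepsilon\geq0$, Eq. (13) gives $u'v'>0$. Then $X'$ never vanishes, and the dilaton cannot return from strong coupling.

Freezing the radius does not give a complete universe either. With $\mu=0$ and $V=\lambda$ constant, the solution of Ref. [5] is

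$$v=bt,\qquad X=X_0-\frac{\lambda e^{2v}}{4\kappa b^2},\qquad \varepsilon=-b^2 .$$

It is smooth at the classical singularity. But as $v\to-\infty$ the dilaton stays finite while $\rho\to0$, so $a_E$ vanishes after a finite proper time. For $\lambda<0$ this happens behind the singularity that was removed.

## 4. Global Evolution

Consider a solution on its maximal interval $(T_-,T_+)$. By time reversal it suffices to study $t\to T_+$, and "eventually" refers to this limit. The letters $c,C$ denote positive constants that may depend on the solution.

**Continuation.** Let $\Lambda=\sup V/\kappa$, which is $0$ for $k\le0$ and $4/(\kappa Q)$ for $k=+1$. The energy $D=K+\Lambda e^{2v}-P$ of the radius is non-negative, and (12) gives

$$D'=-\gamma X'K+2v'(\Lambda e^{2v}-P).\tag{15}$$

Suppose that $T_+<\infty$ and that $u,v$ have finite total variation near $T_+$. Since $|D'|\le2(|X'|+|v'|)D$, the energy $D$ is bounded. Then $\chi'$, $u''$ and $v''$ are bounded and the solution extends past $T_+$, a contradiction. Hence

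$$u,v\ \text{of finite total variation near }T_+\quad\Longrightarrow\quad T_+=\infty.\tag{16}$$

**Two monotonic quantities.** Fix $q$ with $1<q<\min(\alpha,\beta)$. Combining (12) and (13) gives

$$\begin{aligned}v''+qu'v'&=(\alpha-q)M+(q-\tfrac\gamma2)K+q\varepsilon+q(F-\Gamma),\\ u''+qu'v'&=(\beta-q)M+(q-\tfrac\gamma2)K+q\varepsilon+(q+2)(F-\Gamma).\end{aligned}\tag{17}$$

Only positive spatial curvature can make the right-hand sides negative. We therefore set

$$\Sigma=\varepsilon+M+K+F,\qquad 2\nu=\min(\alpha-q,\ \beta-q,\ q-1),\qquad \delta=\min\Big(\frac14,\frac{\nu}{q+2}\Big),$$

and consider the condition

$$\Gamma\le\delta\,\Sigma.\tag{18}$$

For $k\le0$ it holds at all times. Wherever it holds, the quantities $I_v=e^{qu}v'$ and $I_u=e^{qv}u'$ increase strictly:

$$I_v'\ge\nu e^{qu}M,\qquad I_u'\ge\nu e^{qv}M.\tag{19}$$

Moreover, (13) reads $u'v'=\Sigma-\Gamma-2M$, so (18) implies

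$$\tfrac34\Sigma\le u'v'+2M.\tag{20}$$

**The contraction ends.** Assume that (18) holds eventually, and that $\varepsilon>0$ if $k=+1$. We show that

$$u'>0\ \text{ and }\ v'>0\ \text{ eventually,}\qquad X\to+\infty.\tag{21}$$

By (19), $u'$ and $v'$ eventually have fixed signs. The functions $u$ and $v$ cannot both be bounded. Otherwise (16) gives $T_+=\infty$ and (19) gives $I_v'\ge c$, so that $v'\to\infty$. It is thus enough to show that both are bounded unless both increase.

Suppose first that both decrease. In the time $d\xi=e^{-q(u+v)}dt$ we have

$$\frac{d}{d\xi}e^{-qu}=-qI_u\le C,\qquad \frac{d}{d\xi}e^{-qv}=-qI_v\le C .$$

Hence $e^{-qu}$ and $e^{-qv}$ are at most $C(1+\xi)$. Since $\alpha,\beta>q$, the product $Me^{q(u+v)}$ increases, and (19) gives

$$dI_v/d\xi\ge ce^{qu}\ge c/(1+\xi).$$

As $I_v$ stays negative, the range of $\xi$ is finite. So $u$ and $v$ are bounded.

Suppose next that one of them, call it $g_-$, decreases while the other, $g_+$, increases. By (19),

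$$|g_-'|\le Ce^{-qg_+},\qquad g_+'\ge ce^{-qg_-}\ge c .$$

Thus $|g_-'|\le Ce^{-qg_+}g_+'$ is integrable, and $g_-$ is bounded. It follows that $M\le Ce^{-\min(\alpha,\beta)g_+}$.

If $\varepsilon>0$, then (20) and $u'v'<0$ give $M\ge3\varepsilon/8$, so $g_+$ is bounded. If $k\le0$, then (13) gives $M\ge D>0$, while (15) gives $(\ln D)'\ge-g_+'-2|g_-'|$. Hence $M\ge ce^{-g_+}$, and $g_+$ is again bounded because $\alpha,\beta>1$. This proves (21).

**The expansion lasts forever.** We keep the same assumptions. By (19) and (21), $I_uI_v\ge c$ eventually, that is, $u'v'\ge ce^{-q(u+v)}$. Since $u$ and $v$ are bounded below,

$$M\le Ce^{-\nu X}u'v',\qquad u'v'\le2X'v',\qquad v'\le 2X'.\tag{22}$$

For large $X$ define

$$f=\ln X,\qquad n=e^{v}X^{-1/2}\asymp\rho,\qquad E=e^vX^{1/2}\asymp\rho Z,\qquad \omega=E'/E=v'+\tfrac12f'.$$

Both $f$ and $E$ tend to infinity. By (22), $M/\omega$ and $M/X'$ are at most $Ce^{-\nu X}X'$, so they are integrable in $t$.

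Equations (12) and (13) give

$$X''=\tfrac12(\alpha+\beta)M-\tfrac\gamma2K-P\le CM+2X'v'-K,\tag{23}$$

and therefore

$$\omega'\le CM-\tfrac12\big(\gamma+X^{-1}\big)K+f'\,n'/n .$$

The middle term equals $-(3+o(1))\chi'^2$. The last term is at most $\omega n'/n$, because $f'=\omega-n'/n$. Eventually, then,

$$\Big(\ln\frac\omega n\Big)'\le-\frac{2\chi'^2}{\omega}+\frac{CM}{\omega}.\tag{24}$$

Consider first the string frame. Eq. (24) gives $\omega\le Cn$, so $d\tau\ge c\,df$. Eq. (23) gives $(\ln(e^{-2v}X'))'\le CM/X'$, so $X'\le Ce^{2v}$ and $\rho\,d\tau\ge c\,df$. Thus

$$\int\min(1,\rho)\,d\tau=\infty.\tag{25}$$

Next, $2X'v'=2Xf'v'\le X\omega^2$, so (20) and (22) give $\Sigma\le(\frac43+o(1))X\omega^2$. Applied to $F$ and to $K$, this yields eventually

$$r^{-6}\le C\omega^2/n^2\le C,\qquad|\chi'|\le\tfrac34\omega.\tag{26}$$

So $r$ is bounded away from zero, and $a_E^2\asymp E/r\ge cE^{1/4}\to\infty$.

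In the Einstein frame, (7) gives $d\tau_E\asymp n_E\,dt$ with $n_E=nE^{1/2}r^{-3/2}$. From (24),

$$\Big(\ln\frac{\omega}{n_E}\Big)'\le-\frac{2\chi'^2}\omega+\frac32\chi'-\frac\omega2+\frac{CM}\omega\le-\frac7{32}\omega+\frac{CM}\omega.\tag{27}$$

Hence $\omega/n_E\to0$. In particular $d\tau_E\ge c\,d\ln E$, so $\tau_E\to\infty$. By (8), the metric (2) and both metrics (3) are future complete.

For $k\le0$ we can also bound the curvature. By (13) and (22), $K$, $F$ and $|\Gamma|$ are $O(X\omega^2)$, and $M=O(\omega^2)$. Then (12) shows that $v''$, $X''/X$ and $\chi''$ are $O(\omega^2)$. So $\sigma$, $\chi$ and $\ln Z$ have first derivatives $O(\omega)$ and second derivatives $O(\omega^2)$.

In the comoving orthonormal frame, the Riemann tensor is therefore $O(\omega^2/n^2+r^{-2})$ for the string metrics and $O(\omega^2/n_E^2+a_E^{-2})$ for the Einstein metric. Applying all this in both time directions, we obtain our first result.

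> **Result 1.** Let $k=0$ or $k=-1$ and assume (14). For every solution of (12), (13), the 5-D metric and both 4-D metrics are complete and have bounded curvature. The radii $r$ and $a_E$ have positive lower bounds, and $a_E\to\infty$ in the past and in the future. The 2-D coupling $e^{\phi}$ is bounded and tends to zero at both ends. Each of $u$ and $v$ has exactly one critical point, a minimum.

**The closed universe.** Now let $k=+1$, $\varepsilon>0$ and $\beta\ge\alpha$. The universe can recollapse, and we must exclude infinitely many cycles in a finite time. Put

$$\Theta=1+\ln\frac{\Gamma}{\delta\Sigma},\qquad d\eta=\sqrt{\Gamma/W}\,dt,\qquad z=1+Z.$$

Condition (18) is $\Theta\le1$. Up to a constant factor, $\eta$ is the conformal time of both metrics (3).

In the region $\Theta\ge0$, each of $\varepsilon$, $M$, $K$ and $F$ is at most $C\Gamma$. The bound on $F$ gives $r\ge c$. The bound on $\varepsilon$ gives $e^v/r\ge c$. With (7) and (10) we find

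$$r\ge c,\qquad v\ge-C,\qquad a_E^2=\frac{e^v}{r}\frac{Z}{\sqrt W}\ge c,\qquad \chi_\eta^2=\frac{\kappa WK}{3Z\Gamma}\le C,\tag{28}$$

where $\chi_\eta=d\chi/d\eta$. Both 4-D metrics are therefore future complete if the solution spends an infinite conformal time in this region.

We also have $M=\mu e^{-2\alpha X-(\beta-\alpha)v}\le Ce^{-2\alpha X}$ there. For $X\ge0$ this gives $zM\le C\le C\Gamma$, while for $X\le0$ the factor $z$ is bounded. Since $z\gamma$ is bounded as well, in the region $\Theta\ge0$

$$zM+z\gamma K+z|v''|+|X''|+|u'v'|\le C\Gamma.\tag{29}$$

There are three cases.

*(i) Eventually $\Theta\le1$.* Then (18) holds eventually, and completeness was shown in (25)–(27).

*(ii) Eventually $\Theta\ge0$.* Suppose that the remaining range of $\eta$ is finite. By (28), $\chi$ is bounded, so $\Gamma\asymp e^{2v}$. Let a dot denote $d/ds$, where $ds=e^vdt$, and put $h=\dot v$. By (29), the three quantities

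$$\dot h+h^2,\qquad \ddot X+h\dot X,\qquad 2h\dot X-h^2$$

are bounded. Hence $\ddot X=-h^2/2+O(1)\le C$. This gives $W\le C(1+s)^2$ and $d\eta\ge c\,ds/(1+s)$, so the range of $s$ is finite.

On this finite range, $|d^2e^v/ds^2|\le Ce^v$ bounds $e^v$ and its derivative. Since $v\ge-C$, it follows that $h$ is bounded and that $T_+<\infty$. Then $\ddot X$ and $\dot X$ are bounded too, which contradicts (16). The range of $\eta$ is therefore infinite.

*(iii) Neither holds.* Then there are infinitely many disjoint excursions, on each of which $\Theta$ starts at $0$, stays non-negative, reaches $1$ and returns to $0$. We show that each takes a conformal time of at least $c$. Define

$$A=v'\sqrt{z/\Gamma},\qquad B=X'/\sqrt{z\Gamma},\qquad J=A+B.$$

By (29), $2AB=(u'v'+v'^2)/\Gamma\ge-C$, so $A^2+B^2\le J^2+C$. The functions $\vartheta=\sqrt{W/z}$ and $dz/dX=\gamma Z$ are bounded, and

$$\begin{aligned}\frac{dA}{d\eta}&=\vartheta\Big(\frac{zv''}{\Gamma}+\frac{\gamma Z}2AB-A^2\Big)+A\chi_\eta,\\ \frac{dB}{d\eta}&=\vartheta\Big(\frac{X''}{\Gamma}-\frac{\gamma Z}2B^2-AB\Big)+B\chi_\eta.\end{aligned}$$

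With (28) and (29) this gives

$$|dJ/d\eta|\le C(1+J^2).\tag{30}$$

On the other hand, $K'=(6F-2\Gamma)\chi'-\gamma X'K$ by (12), and so

$$\Theta'=\Big(2-\frac{2F}{\Sigma}+\frac{(\beta-\alpha)M}{\Sigma}\Big)v'+\frac{\gamma K+2\alpha M}{\Sigma}X'-2\Big(1-\frac\Gamma\Sigma\Big)\chi'.$$

In the band $0\le\Theta\le1$ we have $\Sigma\asymp\Gamma$. There (28) and (29) give

$$d\Theta/d\eta=c_1A+c_2B+O(1),\qquad 0\le c_1,c_2\le C.\tag{31}$$

Because $AB\ge-C$, the inequality $J\le1$ implies $A,B\le C$, and hence $d\Theta/d\eta\le C$ in the band. Likewise $J\ge-1$ implies $d\Theta/d\eta\ge-C$.

An excursion shorter than $1/C$ must therefore have $J>1$ at some time during its first rise through the band, and $J<-1$ at some time during its last descent. By (30), the passage of $J$ from $1$ to $-1$ takes a conformal time of at least $c$. The constants are the same for all excursions, so the total conformal time in the region $\Theta\ge0$ is infinite.

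> **Result 2.** Let $k=+1$ and assume (14) with $\varepsilon>0$ and $\beta\ge\alpha$. For every solution of (12), (13), the 4-D string metric and the 4-D Einstein metric are complete. The dilaton, $\ln\rho$ and $\ln r$ are smooth for all values of the proper time in either frame.

Results 1 and 2 both apply to the operator $e^{2x}$ whenever $\kappa>1$, and in particular for the value $\kappa=4$ used in Ref. [5].

**A covariant potential fixes the dilaton.** Result 1 includes the covariant potentials $\alpha=\beta+2$, but Result 2 does not. We now treat them for $k=+1$ and $\varepsilon>0$. Put $\hat M=\mu e^{-2\alpha X}$ and $\hat K=3Z\dot\chi^2/\kappa$. In the time $s$, Eqs. (12) become the autonomous system

$$\begin{gathered}\dot h=-h^2+\alpha\hat M-\tfrac\gamma2\hat K,\qquad \ddot X+h\dot X=(\alpha-1)\hat M-\frac V\kappa-\tfrac\gamma2\hat K,\\ \ddot\chi+(h+\gamma\dot X)\dot\chi=\frac{1}{6Z}\frac{dV}{d\chi}.\end{gathered}\tag{32}$$

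It has a fixed point at

$$r_*^2=Q,\qquad \hat M_*=\frac{\Lambda}{\alpha-1},\qquad h_*=\sqrt{\alpha\hat M_*},\tag{33}$$

which describes $dS_2\times S^3$ with constant dilaton. The linearization is triangular. Its eigenvalues $\ell$ are $-2h_*$ and the roots of

$$\ell^2+h_*\ell+2\alpha\Lambda=0,\qquad \ell^2+h_*\ell+\frac{8}{QZ_*}=0.$$

All have negative real part, so the fixed point has an open basin of attraction.

This basin contains every solution with $r\equiv r_*$. These are the corrected versions of the extremal limit $r_+\to r_-$ of (4). For them $K=0$, $P=\Lambda e^{2v}$ and $v''=\alpha M>0$.

To see this, suppose first that $v'\le0$ for all later times. If $v\to-\infty$, then (18) holds eventually, which contradicts (21). If $v$ is bounded below, then $P\asymp1$ and $M=v''/\alpha$ is integrable. The equation $X''=(\alpha-1)M-P$ then gives $T_+=\infty$ and $X\to-\infty$. So $M\to\infty$, again a contradiction.

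Hence $h>0$ eventually, and

$$\frac{d}{ds}\Big(\frac12\dot X^2+\Lambda X+\frac{\alpha-1}{2\alpha}\hat M\Big)=-h\dot X^2\le0 .$$

This bounds $X$ and $\dot X$. The equation $\dot h=\alpha\hat M-h^2$ then confines $h$ to a compact subset of $(0,\infty)$. By LaSalle's invariance principle the solution converges to (33).

Along any solution converging to (33), we have $\rho\asymp a_E^2\asymp e^v\to\infty$ and $d\tau\asymp ds$. All variables in (32) are bounded, and $da_E/d\tau_E\to\frac12r_*h_*\sqrt{W_*}$. Together with time reversal this gives the last result.

> **Result 3.** Let $k=+1$ and assume (14) with $\varepsilon>0$ and $\alpha=\beta+2$. There is an open set of initial data, containing all those with $r\equiv\sqrt Q$, whose solutions approach $dS_2\times S^3$ with the same finite dilaton in the past and in the future. Their 5-D and 4-D metrics are complete and have bounded curvature. The Einstein radius has a positive lower bound and grows linearly in $|\tau_E|$ at both ends.

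## 5. Conclusions

We have extended the quantum corrected string cosmology of Refs. [5,6] from a neighbourhood of the minimal radius to the whole evolution. The anomaly alone does not bring an open or flat universe back to weak coupling. Once the non-perturbative operator $e^{2x}$ is added with a positive coefficient, every homogeneous solution with positive matter energy is complete in both 4-D frames, for every $k$. No tuning of the initial data or of the size of this coefficient is needed.

For $k\le0$ the curvature is bounded and the solution joins two regions of weak 2-D coupling. For $k=+1$ a covariant potential can in addition fix the 5-D dilaton and the string frame radius. Ref. [5] asked whether such potentials lead to inflation. This particular attractor does not, since its Einstein radius grows only linearly.

As in Ref. [5], these are statements about the corrected field equations of the s-wave model. Loops of $\chi$, higher partial waves and $\alpha'$ corrections are omitted, and we have not shown that the model stays exactly conformal when $\chi$ is dynamical. The bounce may occur at strong coupling, and the sign of $\mu$ is an assumption. In Result 2 we have not proved bounds on the curvature or on $a_E$ that are uniform over all cycles. Such bounds, and stability under inhomogeneous perturbations, remain open.
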